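\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{{\mathrm{g}}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\trace}{tr}

\title[Heat invariants and isospectral analytic potentials]{On heat invariants and compactness of isospectral analytic potentials in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact real analytic Riemannian manifold of arbitrary dimension, we prove that the real potentials $V$ which give $-\Delta_\g+V$ a prescribed spectrum, and which extend holomorphically to a prescribed complex neighborhood, form a relatively compact subset of $C^\infty$. No bound on $V$ or its extension is assumed, so the result covers polynomials and finite sums of eigenfunctions of unrestricted degree. For such potentials this removes the restriction to dimensions at most three from Br\"uning's compactness theorem. The proof rests on an exact formula that expresses a generating function of the heat invariants as the integral of a square.
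\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(M,\g)$ be a compact real analytic Riemannian manifold of dimension $n$, without boundary, and let $P_V=-\Delta_\g+V$ with $V$ smooth and real valued. The spectrum of $P_V$, counted with multiplicity, determines the heat invariants $a_k(V)$ defined by
\begin{equation}\label{eqn:asymptotics}
\trace\bigl(e^{-tP_V}-e^{-tP_0}\bigr)\sim(4\pi t)^{-\frac n2}\sum_{k=1}^\infty a_k(V)\,t^k,\qquad t\to0^+.
\end{equation}
Smith \cite{Sm}, extending joint work with Zworski \cite{SmZw}, showed that the left side detects whether a bounded potential belongs to a given Sobolev space. We take up the older question of whether it controls the size of $V$, and hence whether families of isospectral potentials are compact. Br\"uning \cite{Br} answered this for $n\le3$. We give an answer in every dimension for a dense linear class of potentials.

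Let $M_\C$ be a complexification of $M$. If $r_0=r_0(M,\g)$ is small, the Grauert tubes
$$
M_r=\bigl\{\exp_x(iy):x\in M,\ y\in T_xM,\ |y|<r\bigr\},\qquad 0<r\le r_0,
$$
form a basis of neighborhoods of $M$ in $M_\C$; see \cite{GuSt}, \cite{LeSz}. We write $\A_r$ for the space of real valued functions on $M$ that extend holomorphically to $M_r$. Nothing is required of the size of the extension. Our main result is the following.

\begin{theorem}\label{thm:main}
In every dimension $n$, any family of potentials $V\in\A_r$ for which the operators $P_V$ have the same spectrum is relatively compact in $C^\infty(M)$.

More precisely, there is $c>0$, depending only on $(M,\g)$, with the following property. Given $V_0\in\A_{r_1}$ there is a constant $C$ such that, if $0<r\le r_1$ and $V\in\A_r$ has the same heat invariants as $V_0$, then
\begin{equation}\label{eqn:mainbound}
\sup_{M_{cr}}|V|\le C\,r^{-2}\bigl(1+r^{4-n}\bigr)^{\frac32}.
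\end{equation}
\end{theorem}

For a single small $r$, the space $\A_r$ contains every real finite sum of eigenfunctions of $\Delta_\g$, by \cite{BdM}. If $M$ is analytically embedded in $\R^N$, it likewise contains the restrictions of all real polynomials and all real entire functions. Thus isospectral polynomial potentials form a relatively compact set, with no assumption on their degrees or coefficients. The reality of $V$ is essential. On the torus $(\R/2\pi\Z)^n$ the potentials $\kappa e^{ix_1}$, $\kappa\in\C$, are strictly triangular in the Fourier basis, and all are isospectral to $0$.

The same argument characterizes bounded families by a one-sided condition on their heat invariants.

\begin{theorem}\label{thm:equiv}
For a family $\F\subset\A_r$ the following are equivalent.
\begin{itemize}
\item[(i)] There is a constant $C$ such that $(-1)^ka_k(V)\le C^k\,k!$ for all $k\ge2$ and all $V\in\F$.
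\item[(ii)] The family $\F$ is uniformly bounded on $M_s$ for some $0<s<r$.
\end{itemize}
\end{theorem}

Compactness of isospectral potentials on the circle goes back to McKean and van Moerbeke \cite{MM}. For $n\ge4$, Br\"uning obtained compactness under an a priori bound in a Sobolev space $H^s$. Donnelly \cite{Don} lowered the requirement to $s>\frac n2-2$, and also treated nonnegative potentials for $n\le9$. In special geometries more can be learned from closed geodesics, as in \cite{GuKa} and \cite{ERT}. For the corresponding problem for metrics in dimension three, see \cite{LWZ}.

The obstruction in higher dimensions is one of scaling. The invariants $a_1$ and $a_2$ bound $V$ in $L^2$. When $n\ge4$ this bound permits concentrating potentials $\epsilon^{-2}W(x/\epsilon)$. For these, all the monomials in $a_k$ that involve only $V$ have the same size, so the positive quadratic part of $(-1)^ka_k$ need not dominate. The hypothesis $V\in\A_r$ does not by itself prevent such concentration, since on a torus one may periodize a Gaussian $W$.

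We therefore do not expand in powers of $V$, and we use all of the $a_k$ together. The key result, Theorem \ref{thm:identity}, states that
\begin{equation}\label{eqn:series}
\pi^{\frac n2}\sum_{k=2}^\infty\binom{2k-2}{k-1}\frac{(-1)^ka_k(V)}{\Gamma(k-1+\frac n2)}\,s^{2k+n-4}
\end{equation}
equals, up to a term independent of $V$, the integral over $M_s$ of the square of a real function. That function is built from the off-diagonal heat coefficients of $P_V$ at pairs of complex conjugate points, and $V$ can be recovered from its boundary values.

We do not settle the compactness problem for arbitrary smooth potentials when $n\ge4$, nor for analytic potentials with no common domain of holomorphy. What \eqref{eqn:mainbound} shows for the latter is that an isospectral sequence can blow up only if its complex singularities approach $M$.

As an application we obtain a bound in Euclidean scattering. Let $\A_r(\R^n)$ consist of the real valued functions that extend holomorphically to $|\Im z|<r$, and decay faster than every power of $|z|$ in each smaller strip. These are Schwartz functions, so \eqref{eqn:asymptotics} holds by \cite{BaSaB}. By Krein's formula the $a_k(V)$ are determined by the spectral shift function, that is, by the scattering phase together with the eigenvalues.

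\begin{theorem}\label{thm:euclid}
There is $c_n>0$ such that any family of potentials in $\A_r(\R^n)$ with the same spectral shift function is uniformly bounded on $|\Im z|<c_nr$. Furthermore, if $V\ne0$ belongs to $\A_r(\R^n)$ for every $r$, then $(-1)^ka_k(V)>0$ for infinitely many $k$.
\end{theorem}

For compactly supported potentials with the same resonances, compactness theorems based on the estimates of Br\"uning and Donnelly were proved by Hislop and Wolf \cite{HiWo} and by Christiansen \cite{Ch}.

Several ingredients of the proof are borrowed. The product of heat kernels at times $\theta t$ and $(1-\theta)t$ is used in \cite{Sm}, for $P_0$, to analyze the term quadratic in $V$; here we form the same product for $P_V$. Convergence of the series \eqref{eqn:kdef} for analytic coefficients is due to Hadamard \cite{Had}, and its role as a Borel transform of the heat expansion is studied in flat space by Harg\'e \cite{Har}. Our identity is modeled on the diagonal of the Gelfand--Levitan equation \cite{GeLe}. The final absorption argument is a standard one from elliptic regularity, as in \cite{GiGi}. To our knowledge the identity itself, and its positivity in the complex domain, are new.

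The paper is organized as follows. In \S\ref{sec:heatkernel} we continue the heat coefficients to the complex domain and estimate them. In \S\ref{sec:reductions} we deduce the three theorems above from an identity, Theorem \ref{thm:identity}, and an a priori estimate, Theorem \ref{thm:estimate}. These are proved in \S\ref{sec:identity} and \S\ref{sec:estimate}.

\section{The heat coefficients in the complex domain}\label{sec:heatkernel}

Let $H(t,z,z')$ be the kernel of $e^{-tP_V}$ with respect to the Riemannian measure $\mu$. We recall its small time expansion from \cite[\S2.5]{BGV}. There are smooth real functions $u_j$ near the diagonal of $M\times M$ such that, with $\chi$ a cutoff equal to $1$ near the diagonal, for every $N$
\begin{equation}\label{eqn:kernelform}
H(t,z,z')=(4\pi t)^{-\frac n2}e^{-\frac{d(z,z')^2}{4t}}\chi(z,z')\sum_{j=0}^Nt^ju_j(z,z')+O\bigl(t^{N-\frac n2}\bigr),
\end{equation}
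uniformly on $M\times M$ for $0<t\le1$. In normal coordinates $z=\exp_{z'}v$, the leading coefficient is the positive function determined by
\begin{equation}\label{eqn:u0}
u_0(z,z')^2\,d\mu(z)=dv.
\end{equation}
The quotients $U_j=u_j/u_0$ satisfy $U_0=1$ and
\begin{equation}\label{eqn:transport}
U_j(v)=\int_0^1\theta^{j-1}\bigl((L-V)U_{j-1}\bigr)(\theta v)\,d\theta,\qquad L=u_0^{-1}\circ\Delta_\g\circ u_0.
\end{equation}
The coefficients are symmetric, $u_j(z,z')=u_j(z',z)$; see \cite{Mor}.

We parametrize pairs of points by their midpoint. For small $\eta\in T_xM$ set
$$
A_j(x,\eta)=\frac{u_j}{u_0}\bigl(\exp_x\eta,\,\exp_x(-\eta)\bigr).
$$
Let $\Pi$ denote parallel transport along the geodesic from $x$ to $z'=\exp_x(-\eta)$, and put $e_{x,\eta}(v)=\exp_{z'}(\Pi v)$ for $v\in T_xM$. Then
\begin{equation}\label{eqn:segment}
e_{x,\eta}(\theta\eta)=\exp_x\bigl((\theta-1)\eta\bigr),\qquad 0\le\theta\le2,
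\end{equation}
so $A_j(x,\eta)=U_j(2\eta)$ in the normal coordinates given by $e_{x,\eta}$.

By the inverse function theorem, $(x,y)\mapsto\exp_x(iy)$ is a diffeomorphism from a neighborhood of the zero section of $TM$ onto a neighborhood of $M$ in $M_\C$. On the latter set $\rho(\exp_x(iy))=|y|$, so that $M_r=\{\rho<r\}$. Since $(M,\g)$ is compact and analytic, we may fix $r_0\le1$ so that the following hold, uniformly in $x$, for $\eta,v\in T_xM\otimes\C$ of norm at most $4r_0$. The map $e_{x,\eta}(v)$ and the coefficients of $L$ are holomorphic in $(\eta,v)$ and bounded. The map $e_{x,0}=\exp_x$ is a holomorphic chart. Finally, for some $C_0\ge1$,
\begin{equation}\label{eqn:lipschitz}
\bigl|\rho(e_{x,\eta}(v))-\rho(e_{x,\eta'}(v'))\bigr|\le C_0\bigl(|\eta-\eta'|+|v-v'|\bigr).
\end{equation}
Unless stated otherwise, constants below depend only on $n$ and on these local bounds for $\g$. In particular they do not depend on $V$, on $r$, or on the volume of $M$.

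Suppose now that $V\in\A_r$, and put
$$
r_*=\frac r{8C_0},\qquad m_V(s)=\sup_{M_s}|V|.
$$
Note that $m_V(s)$ is finite for $s<r$. If $|\eta|<r_*$ and $|v|<3r_*$, then $e_{x,\eta}(v)\in M_{r/2}$ by \eqref{eqn:lipschitz}. By \eqref{eqn:transport}, each $U_j$ is therefore holomorphic in $(\eta,v)$ on this set, and $A_j(x,\eta)$ is holomorphic for $|\eta|<r_*$. The function $A_j$ is real for real $\eta$, and it is even in $\eta$ by the symmetry of $u_j$. Consequently
\begin{equation}\label{eqn:real}
A_j(x,iy)\in\R\qquad\text{for}\quad y\in T_xM,\ |y|<r_*.
\end{equation}
By \eqref{eqn:transport} and \eqref{eqn:segment}, the first coefficient is
\begin{equation}\label{eqn:A1}
A_1(x,\eta)=A_1^0(x,\eta)-\frac12\int_{-1}^1V\bigl(\exp_x(\theta\eta)\bigr)\,d\theta,
\end{equation}
where $A_1^0$ is bounded and independent of $V$.

\begin{lemma}\label{lem:coeff}
Let $V\in\A_r$, $|\eta|<r_*$, and $0<\delta\le r_*$. Suppose that $|V\circ e_{x,\eta}|\le m$ at all points within distance $\delta$ of the segment $[0,2\eta]$. Then for $j\ge1$
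\begin{equation}\label{eqn:coeff}
|A_j(x,\eta)|\le\frac1{j!}\bigl(m+C_1j^2\delta^{-2}\bigr)^j.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le l\le j$, let $\Omega_l\subset T_xM\otimes\C$ be the set of points at distance at most $(1-l/j)\delta$ from $[0,2\eta]$. By Cauchy's estimates,
$$
\sup_{\Omega_l}|LU_{l-1}|\le C_1j^2\delta^{-2}\sup_{\Omega_{l-1}}|U_{l-1}|,\qquad 1\le l\le j.
$$
Each $\Omega_l$ is convex and contains $0$, so \eqref{eqn:transport} gives
$$
\sup_{\Omega_l}|U_l|\le\frac1l\bigl(m+C_1j^2\delta^{-2}\bigr)\sup_{\Omega_{l-1}}|U_{l-1}|.
$$
Multiplying these inequalities for $l=1,\ldots,j$ yields \eqref{eqn:coeff}.
\end{proof}

Since $j!\ge(j/e)^j$, the bound \eqref{eqn:coeff} implies
\begin{equation}\label{eqn:coeff2}
\frac{|A_j(x,\eta)|}{(j-1)!}\le j\,e^{2j}\bigl(mj^{-2}+C_1\delta^{-2}\bigr)^j.
\end{equation}
Take $\delta=r_*$ and $m=m_V(r/2)$. The $j$-th root of the right side then tends to $e^2C_1r_*^{-2}$, whatever the value of $m$. Hence there is a constant $c_0>0$, with $2c_0r<r_*$, such that for every $V\in\A_r$ the series
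\begin{equation}\label{eqn:kdef}
K_V(\sigma,x,\eta)=\sum_{j=1}^\infty\frac{\sigma^{j-1}}{(j-1)!}\,A_j(x,\eta)
\end{equation}
converges uniformly for $x\in M$, $|\eta|\le2c_0r$, and $|\sigma|\le(2c_0r)^2$. It is crucial that this domain does not depend on the size of $V$. For $0<s\le c_0r$ we define
\begin{equation}\label{eqn:Edef}
E_V(s)=\int_M\int_{\{y\in T_xM:\,|y|<s\}}K_V\bigl(|y|^2-s^2,x,iy\bigr)^2\,dy\,d\mu(x).
\end{equation}
By \eqref{eqn:real}, the integrand is the square of a real number.

\section{Preliminary reductions}\label{sec:reductions}

The results stated in the introduction follow from two theorems. The first shows that $E_V$ is a spectral invariant, and the second that it controls $V$.

\begin{theorem}\label{thm:identity}
If $V\in\A_r$ and $0<s\le c_0r$, then the series \eqref{eqn:series} converges, and
$$
E_V(s)-E_0(s)=\pi^{\frac n2}\sum_{k=2}^\infty\binom{2k-2}{k-1}\frac{(-1)^ka_k(V)}{\Gamma(k-1+\frac n2)}\,s^{2k+n-4}.
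$$
\end{theorem}

\begin{theorem}\label{thm:estimate}
Let $V\in\A_r$ and $0<R\le c_0r$. If $E_V(s)\le B$ for $0<s\le R$, then
$$
m_V(R/4)\le C\,R^{-2}\bigl(1+R^{4-2n}B\bigr)^{\frac32}.
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $K_{V_0}$ is bounded, so there is $B_0$, depending on $V_0$, with $E_{V_0}(s)\le B_0s^n$ for $s\le c_0r_1$. If $V\in\A_r$ has the same heat invariants as $V_0$, then $E_V=E_{V_0}$ on $(0,c_0r]$ by Theorem \ref{thm:identity}. Theorem \ref{thm:estimate}, with $R=c_0r$ and $B=B_0R^n$, now gives \eqref{eqn:mainbound} with $c=c_0/4$.

Given an isospectral family in $\A_r$, take $V_0$ to be one of its members and $r_1=r$. By \eqref{eqn:mainbound} and Cauchy's estimates the family is bounded in $C^l(M)$ for every $l$, and so is relatively compact in $C^\infty(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Assume (i). We have $\binom{2k-2}{k-1}\le4^k$ and $k!\le C_nk^2\,\Gamma(k-1+\frac n2)$. Theorem \ref{thm:identity} therefore gives an upper bound for $E_V(s)$, uniform over $V\in\F$, when $s\le R=\min\bigl(c_0r,(8C)^{-1/2}\bigr)$. Then (ii) follows from Theorem \ref{thm:estimate}.

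Conversely, assume (ii). Lemma \ref{lem:coeff}, with $\eta=0$ and a fixed small $\delta$, gives $|u_k(x,x)|\le C^kk!$ uniformly over $\F\cup\{0\}$. Integration over $M$ yields (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
Suppose first that $V\in\A_1(\R^n)$. For $\ell\ge100$, let $V_\ell$ be the periodization of $V$ on the flat torus $\R^n/\ell\Z^n$. On these tori we may take $r_0=1$, our constants do not depend on $\ell$, and $L=\Delta$. In particular $L1=0$ and $E_0=0$.

Put $m_\ell(x)=\sup_{|\zeta|\le r_*}|V_\ell(x+\zeta)|$. The $L^1$ and $L^\infty$ norms of $m_\ell$ on the torus are bounded by a constant $C_V$ independent of $\ell$. Since $L1=0$, the first step in the proof of Lemma \ref{lem:coeff}, with $\eta=0$ and $\delta=r_*$, contributes only the factor $m_\ell(x)$. Thus
$$
|a_k(V_\ell)|\le\frac{C_V}{k!}\bigl(C_V+C_1k^2r_*^{-2}\bigr)^{k-1}.
$$
Also $a_k(V_\ell)\to a_k(V)$ as $\ell\to\infty$, because $u_k(x,x)$ is a polynomial without constant term in the derivatives of the potential. Let $S_V(s)$ denote the series \eqref{eqn:series}. By Theorem \ref{thm:identity} and dominated convergence there is $R_n\in(0,c_0]$, depending only on $n$, such that $E_{V_\ell}\to S_V$ uniformly on $(0,R_n]$. We apply Theorem \ref{thm:estimate} to $V_\ell$ and let $\ell\to\infty$. With $c_n=R_n/4$, this gives
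\begin{equation}\label{eqn:flat}
\sup_{|\Im z|<c_n}|V(z)|\le C\Bigl(1+\sup_{0<s\le R_n}S_V(s)\Bigr)^{\frac32}.
\end{equation}

For $V\in\A_r(\R^n)$, apply \eqref{eqn:flat} to $r^2V(rx)$, whose heat invariants are $r^{2k-n}a_k(V)$. This proves the first assertion. For the second, suppose that $V\in\A_r(\R^n)$ for all $r$, and that $(-1)^ka_k(V)\le0$ for all $k>k_0$. The rescaled bound then gives $|V(z)|\le C_V'\,r^{3k_0}$ for $|\Im z|<c_nr$ and $r\ge1$. By Liouville's theorem $V$ is a polynomial, and since it decays on $\R^n$ it vanishes.
\end{proof}

\section{Proof of Theorem \ref{thm:identity}}\label{sec:identity}

Let $b_k=\int_Mu_k(x,x)\,d\mu(x)$, so that $a_k(V)=b_k(V)-b_k(0)$. Let $d\omega$ be surface measure on the unit sphere $S_xM$. Since the $A_j$ are even in $\eta$, we may define numbers $\alpha_{j,l,p}$, for $j,l,p\ge0$, by the Taylor expansion
\begin{equation}\label{eqn:alpha}
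\int_M\int_{S_xM}A_j(x,\tau\omega)\,A_l(x,\tau\omega)\,d\omega\,d\mu(x)=\sum_{p=0}^\infty\alpha_{j,l,p}\,\tau^{2p}.
\end{equation}
The semigroup property imposes the following relations on them.

\begin{lemma}\label{lem:semigroup}
For $k\ge0$ and $0<\theta<1$,
\begin{equation}\label{eqn:semigroup}
2\pi^{\frac n2}b_k=\sum_{j+l+p=k}\Gamma\bigl(p+\tfrac n2\bigr)\,\alpha_{j,l,p}\,\theta^{k-l}(1-\theta)^{k-j}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta$. By the semigroup property and the symmetry of $H$,
$$
\trace\bigl(e^{-tP_V}\bigr)=\int_{M\times M}H(\theta t,z,z')\,H\bigl((1-\theta)t,z,z'\bigr)\,d\mu(z)\,d\mu(z').
$$
We insert \eqref{eqn:kernelform} in both factors, with $N$ arbitrarily large, and near the diagonal we substitute $z=\exp_xy$ and $z'=\exp_x(-y)$. If $z=\exp_{z'}v$, then $(x,2y)$ is the image of $(z',v)$ under the geodesic flow on $TM$ at time $\frac12$. This flow preserves the Liouville measure, so \eqref{eqn:u0} gives
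$$
u_0(z,z')^2\,d\mu(z)\,d\mu(z')=dv\,d\mu(z')=2^n\,dy\,d\mu(x).
$$
Put $T=\theta(1-\theta)t$. Since $d(z,z')=2|y|$, for a fixed small $\epsilon>0$ the trace has the asymptotic expansion
$$
\frac{(4\pi t)^{-\frac n2}}{(\pi T)^{\frac n2}}\sum_{j,l\ge0}\theta^j(1-\theta)^l\,t^{j+l}\int_M\int_{|y|<\epsilon}e^{-|y|^2/T}A_j(x,y)A_l(x,y)\,dy\,d\mu(x).
$$
By \eqref{eqn:alpha}, the double integral is asymptotic to $\frac12\sum_p\Gamma(p+\frac n2)\,\alpha_{j,l,p}\,T^{p+\frac n2}$. The trace is also asymptotic to $(4\pi t)^{-\frac n2}\sum_kb_kt^k$, and comparison of coefficients gives \eqref{eqn:semigroup}.
\end{proof}

The terms of \eqref{eqn:semigroup} with $j=0$ or $l=0$ do not appear in $K_V^2$. All but one of them can be eliminated by taking a residue. Divide \eqref{eqn:semigroup} by $\theta^k(1-\theta)^k$ to obtain an identity between rational functions of $\theta$, and observe that
$$
\operatorname*{Res}_{\theta=0}\ \theta^{-l}(1-\theta)^{-j}=
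\begin{cases}
\binom{j+l-2}{l-1},& j,l\ge1,\\
1,& (j,l)=(0,1),\\
0,&\text{otherwise}.
\end{cases}
$$
For $k\ge2$ it follows that
\begin{multline}\label{eqn:residue}
2\pi^{\frac n2}\binom{2k-2}{k-1}b_k-\Gamma\bigl(k-1+\tfrac n2\bigr)\,\alpha_{0,1,k-1}\\
=\sum_{\substack{j+l+p=k\\ j,l\ge1}}\binom{j+l-2}{l-1}\Gamma\bigl(p+\tfrac n2\bigr)\,\alpha_{j,l,p}.
\end{multline}
The surviving term $\alpha_{0,1,k-1}$ does not depend on $V$ when $k\ge2$. Indeed, by invariance of the Liouville measure on the unit sphere bundle, the integral of $V(\exp_x(\tau\omega))$ against $d\omega\,d\mu(x)$ is independent of $\tau\in\R$. By \eqref{eqn:A1}, the potential thus contributes to $\alpha_{0,1,p}$ only for $p=0$.

It remains to identify the right side of \eqref{eqn:residue}. Rescaling $y$ in \eqref{eqn:Edef}, we have
$$
s^{-n}E_V(s)=\int_M\int_{|y|<1}K_V\bigl(s^2(|y|^2-1),x,isy\bigr)^2\,dy\,d\mu(x).
$$
By the uniform convergence of \eqref{eqn:kdef}, the right side is holomorphic in the disc $|s|<2c_0r$. It equals its Taylor series there, and that series may be computed term by term. By \eqref{eqn:alpha}, the triple $(j,l,p)$, with $j,l\ge1$ and $j+l+p=k$, contributes to $E_V(s)$ the amount
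$$
\frac{(-1)^k\,\alpha_{j,l,p}\,s^{2k+n-4}}{(j-1)!\,(l-1)!}\int_0^1(1-\tau^2)^{j+l-2}\,\tau^{2p+n-1}\,d\tau.
$$
The integral equals $\frac12(j+l-2)!\,\Gamma(p+\frac n2)/\Gamma(k-1+\frac n2)$. Summing over $(j,l,p)$ and using \eqref{eqn:residue}, we find that
$$
E_V(s)=\sum_{k=2}^\infty(-1)^k\biggl(\pi^{\frac n2}\binom{2k-2}{k-1}\frac{b_k}{\Gamma(k-1+\frac n2)}-\frac12\,\alpha_{0,1,k-1}\biggr)s^{2k+n-4}.
$$
Subtracting the same formula for $V=0$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:estimate}}\label{sec:estimate}

We identify the point $\exp_x(iy)$ of the tube with $(x,y)\in TM$, and use the measure $dy\,d\mu(x)$. Define
$$
f(x,y)=\Re V\bigl(\exp_x(iy)\bigr),\qquad F(x,y)=\int_0^1f(x,\theta y)\,d\theta.
$$
Since $V$ is real on $M$, its values at $\exp_x(\pm iy)$ are complex conjugates. Thus \eqref{eqn:A1} and an integration by parts in $\theta$ give
\begin{equation}\label{eqn:Ff}
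A_1(x,iy)=A_1^0(x,iy)-F(x,y),\qquad f=(1+y\cdot\partial_y)F.
\end{equation}
It is convenient to use the scale invariant quantities
$$
\beta=R^{4-2n}B,\qquad N(s)=1+R^2m_V(s).
$$
In the next two lemmas, $s$ and $h>0$ satisfy $\frac14R\le s<s+2hR\le\frac12R$, and we put
$$
\delta=hR,\qquad\lambda=h^{-2}N(s+2\delta)\ge1.
$$
For $(x,y)\in M_s$, let $Q_{x,y}$ be the image under $\exp_x$ of the complex ball $|\zeta-iy|\le\delta/C_0$. It has measure at most $C\delta^{2n}$, and by \eqref{eqn:lipschitz} it lies in $M_{s+\delta}$. We set
$$
\Phi=\sup_{(x,y)\in M_s}\delta^{-2n}\int_{Q_{x,y}}|F|.
$$

The first lemma bounds $F$ by a power less than one of the size of $V$.

\begin{lemma}\label{lem:F}
We have $R^2\Phi\le C\,(1+\beta)^{\frac12}\,h^{-n}\,\lambda^{\frac23}$.
\end{lemma}

\begin{proof}
Let $|y|<s+\delta$. By \eqref{eqn:segment} and \eqref{eqn:lipschitz}, the map $e_{x,iy}$ sends all points within distance $\delta/(2C_0)$ of $[0,2iy]$ into $M_{s+2\delta}$. Since $m_V(s+2\delta)+\delta^{-2}\le R^{-2}\lambda$, it follows from \eqref{eqn:coeff2} that, for a constant $C_2\ge1$,
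$$
\frac{|A_j(x,iy)|}{(j-1)!}\le\bigl(C_2R^{-2}\lambda\bigr)^j,\qquad j\ge1.
$$
Put $\epsilon=R^2\lambda^{-4/3}/(2C_2)$. For $0\le\sigma\le\epsilon$ we have $C_2R^{-2}\lambda\sigma\le\frac12$, and summing a geometric series gives
$$
\bigl|K_V(-\sigma,x,iy)-A_1(x,iy)\bigr|\le2\bigl(C_2R^{-2}\lambda\bigr)^2\epsilon=C_2R^{-2}\lambda^{\frac23}.
$$
We average over $\sigma$, and use \eqref{eqn:Ff} and the boundedness of $A_1^0$, to obtain
\begin{equation}\label{eqn:FG}
|F|\le CR^{-2}\lambda^{\frac23}+G,\qquad G(x,y)^2=\frac1\epsilon\int_0^\epsilon K_V(-\sigma,x,iy)^2\,d\sigma,
\end{equation}
with $G\ge0$. Here we used that $K_V(-\sigma,x,iy)$ is real.

Now substitute $\tau=|y|^2+\sigma$, which is at most $R^2$. Since the integrand in \eqref{eqn:Edef} is nonnegative, we may enlarge the region of integration to get
$$
\int_{M_{s+\delta}}G^2\le\frac1\epsilon\int_0^{R^2}E_V\bigl(\sqrt\tau\bigr)\,d\tau\le2C_2B\lambda^{\frac43}.
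$$
By \eqref{eqn:FG} and the Cauchy--Schwarz inequality, $\Phi\le C\bigl(R^{-2}+\delta^{-n}B^{1/2}\bigr)\lambda^{2/3}$. The lemma follows, since $R^2\delta^{-n}B^{1/2}=h^{-n}\beta^{1/2}$.
\end{proof}

The second lemma recovers $V$ from $F$.

\begin{lemma}\label{lem:V}
We have $m_V(s)\le C\,h^{-2}\,\Phi$.
\end{lemma}

\begin{proof}
Fix $(x_0,y_0)\in M_s$, and work in the holomorphic chart $\zeta\mapsto\exp_{x_0}\zeta$, in which $f=\Re V$ is harmonic. By the mean value property, $f$ is reproduced by convolution with a smooth radial function of integral one supported in $|\zeta|<\delta/C_0$. Hence the value of $f$ at $\zeta=iy_0$, and each component of $\delta\nabla f$ there, can be written as
$$
\int f\,\phi\,dy\,d\mu(x),
$$
where $\phi$ is smooth and supported in $Q_{x_0,y_0}$, with $|\phi|+\delta|\partial_y\phi|\le C\delta^{-2n}$. We have absorbed into $\phi$ the Jacobian of the change of variables from $\zeta$ to $(x,y)$. By \eqref{eqn:Ff}, this integral equals
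$$
\int F\,(1-n-y\cdot\partial_y)\phi\,dy\,d\mu(x).
$$
On the support of $\phi$ we have $|y|\le R=\delta/h$. Thus, at the point $\zeta=iy_0$,
$$
|f|+\delta\,|\nabla f|\le Ch^{-1}\Phi.
$$
The same bound holds at each point of the segment from $0$ to $iy_0$. By the Cauchy--Riemann equations $|\nabla\Im V|=|\nabla f|$, and $\Im V$ vanishes at $\zeta=0$. Integration along the segment, which has length at most $\delta/h$, gives $|\Im V|\le Ch^{-2}\Phi$ at $(x_0,y_0)$.
\end{proof}

Combining Lemmas \ref{lem:F} and \ref{lem:V} with the definition of $\lambda$, we obtain
\begin{equation}\label{eqn:iterate}
N(s)\le C\,(1+\beta)^{\frac12}\,h^{-n-4}\,N(s+2hR)^{\frac23}.
\end{equation}
We apply this with $s_l=\bigl(\frac12-2^{-l-2}\bigr)R$ and $h_l=2^{-l-4}$, so that $s_0=R/4$ and $s_l+2h_lR=s_{l+1}$. Taking logarithms and iterating $J$ times yields
$$
\log N(R/4)\le\sum_{l=0}^{J-1}\Bigl(\frac23\Bigr)^l\Bigl(\frac12\log(1+\beta)+C(l+1)\Bigr)+\Bigl(\frac23\Bigr)^J\log N(R/2).
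$$
We have no bound for $N(R/2)$, but it is finite because $V\in\A_r$. The last term therefore tends to $0$ as $J\to\infty$, and $N(R/4)\le C(1+\beta)^{3/2}$. This is the assertion of Theorem \ref{thm:estimate}. \qed

\end{document}
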